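\documentclass[reqno]{amsart}

\usepackage{amssymb,amsthm,stmaryrd}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coroll}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\newcommand{\col}{\operatorname{col}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bP}{\mathbb{P}}

\title[Optimally sparse triangulations]{Optimally sparse triangulations and the topological Tur\'an problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every finite $d$-dimensional simplicial complex has a $(d+1)$-colorable subdivision which can be built one vertex at a time, each new vertex creating at most $2^k\binom dk$ faces of dimension $k$. These are the numbers given by the cross-polytope, and they are optimal for all $k$.

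We apply this to Linial's problem of finding a homeomorph of a prescribed $d$-complex in a complex with $n$ vertices and $n^{d+1-\lambda}$ facets. We show that $\lambda$ can be taken singly exponential in $d$ for random complexes, for their dense subcomplexes, and for all complexes satisfying an upper bound on the numbers of small configurations. An analogous result holds for zero sets of polynomials of bounded degree. The case of arbitrary complexes remains open.
\end{abstract}

\maketitle

\section{Introduction}

A graph with sufficiently many edges contains a subdivision of any given graph. Linial asked for the corresponding statement in higher dimensions: how many facets force a $d$-dimensional complex to contain a homeomorphic copy of a given complex $X$? (See \cite{LNY,FS} and the references there.)

An upper bound for this problem usually has two ingredients. One first chooses a triangulation of $X$ which is as sparse as possible, and one then proves an embedding theorem for sparse hypergraphs. Subdivisions of barycentric type create factorially many facets per new vertex, so that the first step already loses a factor which is superexponential in $d$.

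In this paper we solve the first of these two problems exactly, for all $d$ and all $X$. We then solve the second one, with a singly exponential loss, for three classes of host complexes.

\subsection{Colored complexes and homeomorphs}
Throughout the paper, $d\ge1$ is a fixed integer, all simplicial complexes are finite, and $\llbracket a,b\rrbracket=\{a,\dots,b\}$. We write $v(K)$ for the number of vertices of a complex $K$, and $K[S]$ for the subcomplex induced on a set $S$ of vertices. A \emph{$d$-complex} is a complex of dimension at most $d$, and we reserve the word \emph{facet} for its faces of dimension exactly $d$. A \emph{homeomorph} of $X$ is a complex whose underlying space is homeomorphic to that of $X$.

\begin{definition}
A \emph{colored complex} is a complex whose vertices carry colors in $\llbracket0,d\rrbracket$, in such a way that the vertices of each face $\sigma$ have distinct colors. The set of these colors is denoted by $\col(\sigma)$. A \emph{homomorphism} between colored complexes is a map on the vertices which preserves colors and sends faces to faces. The number of homomorphisms from $K$ to $H$ is denoted by $\hom(K,H)$.
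\end{definition}

A colored complex on $n$ vertices can have of the order of $n^{d+1}$ facets. Hence only colorable triangulations of $X$ are of any use for Linial's problem.

\begin{definition}
The \emph{lower link} of a vertex $v$ in a colored complex consists of the faces $\tau$ such that $\tau\cup\{v\}$ is a face and all colors of $\tau$ are smaller than the color of $v$. We denote its vertex set by $N(v)$.
\end{definition}

Given disjoint sets $A_0,\dots,A_{i-1}$, we write $A_0*\dots*A_{i-1}$ for the complex whose faces are the sets having at most one element in each $A_j$ and no other elements.

\subsection{Earlier work}
Let $\lambda_d$ be the supremum of the numbers $\lambda$ with the following property: for every $d$-complex $X$ and all large $n$, every $d$-complex with $n$ vertices and at least $n^{d+1-\lambda}$ facets contains a homeomorph of $X$. Keevash, Long, Narayanan and Scott \cite{KLNS} proved that $\lambda_2\ge1/5$, and Sankar \cite{Sankar} improved this to $1/3$. In arbitrary dimension, Long, Narayanan and Yap \cite{LNY} showed that $\lambda_d\ge d^{-2d^2}$. Embedding theorems for hypergraphs with a degenerate skeleton were developed by Fox, Sankar, Simkin, Tidor and Zhou \cite{FSSTZ}.

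For the $d$-sphere the dependence on $d$ is much better. Newman and Pavelka \cite{NP} proved that $O(n^{d+1-2^{1-d}})$ facets suffice, and that an exponentially small saving in the exponent is the best one can hope for, provided that the number of triangulated spheres grows at most exponentially. This raises the question whether $\lambda_d\ge 2^{-O(d)}$.

\subsection{Random and regular complexes}
Let $a=(a_1,\dots,a_d)$ be non-negative real numbers. The multi-parameter random complex $Y(n,a)$ of Costa and Farber \cite{CF} has vertex set $\llbracket1,n\rrbracket$. For $1\le k\le d$, every set of $k+1$ vertices is marked independently with probability $n^{-a_k}$, and a set of at most $d+1$ vertices is a face when all its subsets of size at least two are marked. If $a_2=\dots=a_d=0$, this is the $d$-skeleton of the clique complex of the random graph $G(n,n^{-a_1})$, studied by Kahle \cite{Kahle}. An event holds a.a.s.\ if its probability tends to $1$ as $n\to\infty$.

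We also consider a deterministic class. A \emph{weight} is a family $\alpha=(\alpha_I)$ of non-negative real numbers, indexed by the subsets $I\subset\llbracket0,d\rrbracket$ with $|I|\ge2$. For a colored complex $K$, we set
\[
\alpha(K)=\sum_{\sigma\in K,\ |\sigma|\ge2}\alpha_{\col(\sigma)},\qquad\text{and}\qquad |\alpha|=\sum_I\alpha_I .
\]

\begin{definition}\label{def:regular}
Let $\delta>0$. A colored complex $H$ with $n$ vertices of each color is \emph{$(\alpha,\delta)$-regular} if
\begin{itemize}
\item[(R1)] $H$ has at least $n^{d+1-|\alpha|-\delta}$ facets,
\item[(R2)] $\hom(K,H)\le n^{v(K)-\alpha(K)+\delta}$ for every colored complex $K$ with at most $8d+2$ vertices.
\end{itemize}
\end{definition}

Condition (R2) is a relative of the linear forms conditions used in sparse counting lemmas \cite{CFZ}. Here only upper bounds are required, they may be off by a power of $n$, and the size of the test complexes does not depend on the complex to be embedded.

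\subsection{Statement of the main results}

\begin{theorem}\label{thm:sparse}
Every $d$-complex $X$ has a colored subdivision $F$ in which the lower link of each vertex of color $i$ is of the form $A_0*\dots*A_{i-1}$, where $A_j$ is a set of vertices of color $j$ and
\begin{equation}\label{eq:budget}
|A_j|\ge2\quad\text{for all }j<i,\qquad\qquad \sum_{j<i}\bigl(|A_j|-1\bigr)\le d .
\end{equation}
In particular, if the vertices of $F$ are ordered by increasing color, then each of them is the last vertex of at most $2^k\binom dk$ faces of dimension $k$.

Conversely, in any colored triangulation of a closed $d$-manifold, with any ordering of the vertices, the final vertex is the last vertex of at least $2^k\binom dk$ faces of dimension $k$, for every $k$.
\end{theorem}

Thus the graph of $F$ is $2d$-degenerate, and each new vertex creates at most $2^d$ facets, whatever the topology of $X$. The next three theorems are proved by embedding this particular subdivision.

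\begin{theorem}\label{thm:random}
Let $X$ be a $d$-complex.
\begin{itemize}
\item[(i)] If $\sum_k2^k\binom dk a_k<1$, then a.a.s.\ $Y(n,a)$ contains a homeomorph of $X$.
\item[(ii)] Let $s=\sum_k\binom{d+1}{k+1}a_k$ and $\delta=1/\bigl(2^{d+1}(d+3)!\bigr)$. If $s\le9^{-d}$, then a.a.s.\ every subcomplex of $Y(n,a)$ with at least $n^{d+1-s-\delta}$ facets contains a homeomorph of $X$.
\end{itemize}
\end{theorem}

The expected number of facets of $Y(n,a)$ is of order $n^{d+1-s}$, so (ii) allows all but a polynomially small fraction of them to be deleted. For clique complexes, (i) determines the critical exponent up to a factor of two.

\begin{coroll}\label{cor:clique}
Let $d\ge2$. If $\beta<1/(2d)$, then for every $d$-complex $X$, the clique complex of $G(n,n^{-\beta})$ a.a.s.\ contains a homeomorph of $X$. If $\beta>1/d$, there is a closed $d$-manifold of which it a.a.s.\ contains no homeomorph.
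\end{coroll}

\begin{theorem}\label{thm:algebraic}
Let $H$ be the colored complex whose facets are the common zeros in $(\bF_q^m)^{d+1}$ of $r$ polynomials, each of degree at most $\Delta$ in each of the $d+1$ blocks of $m$ variables. If $H$ has a facet and $m>2^dr\Delta$, then $H$ contains a homeomorph of any given $d$-complex $X$, provided that $q$ is large enough in terms of $X$.
\end{theorem}

For generic equations, such a complex has about $n^{d+1-r/m}$ facets, with $n=q^m$. The case $\Delta=1$ covers the multilinear equations used for the Erd\H os box problem in \cite{CPZ}.

\begin{theorem}\label{thm:regular}
Let $X$ be a $d$-complex, and suppose that
\begin{equation}\label{eq:theta}
\theta:=2^d|\alpha|+2^d(d+3)!\,\delta<1 .
\end{equation}
Then for $n$ large enough, every $(\alpha,\delta)$-regular complex with $n$ vertices of each color contains a homeomorph of $X$.
\end{theorem}

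We stress that \emph{we do not prove} $\lambda_d\ge2^{-O(d)}$. An arbitrary host corresponds to $\alpha=0$ in Thm.~\ref{thm:regular}, and the condition on $\delta$ is then factorial. What \eqref{eq:theta} shows is that the factorial loss only concerns the part of the sparsity of $H$ which is not accounted for by a weight.

Section~\ref{sec:subdivision} contains the construction of $F$ and the proof of Thm.~\ref{thm:sparse}. In Section~\ref{sec:greedy} we treat the hosts in which $F$ can be embedded greedily. Section~\ref{sec:regular} is devoted to Thm.~\ref{thm:regular}, from which we deduce Thm.~\ref{thm:random}(ii).

\section{The sparse subdivision}\label{sec:subdivision}

The dual blocks of the vertices of a complex are cones, whose frontiers form a complex of smaller dimension (see \cite{RS} for this classical decomposition). Instead of keeping the barycentric triangulation of the frontiers, we apply the same decomposition to them, and so on. Each new system of frontiers is transverse to all the previous ones, and this is the source of \eqref{eq:budget}.

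\subsection{Construction}
We realize $X$ in a Euclidean space. Let $T_0=X$. Given $T_i$, we let $T_{i+1}$ be the subcomplex of its barycentric subdivision spanned by the barycenters of the faces having at least two vertices. We identify a face with its barycenter. Thus a non-empty face $c$ of $T_{i+1}$ is a chain of faces of $T_i$, each of size at least two, and we denote its smallest and largest members by $\min c$ and $\max c$. We have $\dim T_i\le d-i$, so that $T_{d+1}$ has no vertices.

Let $V_i$ be the vertex set of $T_i$. It is disjoint from the underlying space of $T_{i+1}$, hence the sets $V_i$ are pairwise disjoint. For $u\in V_i$, let $L(u)$ be the subcomplex of $T_{i+1}$ formed by the empty face and the faces $c$ such that $u\in\min c$. A chain of non-empty faces of $T_i$ either belongs to $T_{i+1}$ or starts with a vertex. The barycentric subdivision of $T_i$ is therefore
\begin{equation}\label{eq:cones}
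T_{i+1}\ \cup\ \bigcup_{u\in V_i}u*L(u),
\end{equation}
where distinct cones meet only inside $T_{i+1}$.

Set $F_{d+1}=T_{d+1}$. Given a subdivision $F_{i+1}$ of $T_{i+1}$, we define
\begin{equation}\label{eq:Fi}
F_i=F_{i+1}\ \cup\ \bigcup_{u\in V_i}u*\bigl(F_{i+1}|_{L(u)}\bigr),
\end{equation}
where $F_{i+1}|_{L(u)}$ is the subdivision induced on $L(u)$. By \eqref{eq:cones}, $F_i$ is a subdivision of $T_i$. Finally we let $F=F_0$, and we give the color $i$ to the vertices of $V_i$. By \eqref{eq:Fi}, $F$ is a colored subdivision of $X$, and $F_i=F[V_i\cup\dots\cup V_d]$.

\subsection{The lower links}
Let $v\in V_i$. For $j\le i$, we denote by $c_j(v)$ the \emph{carrier} of $v$ in $T_j$, that is, the face which contains the point $v$ in its relative interior. We have $c_i(v)=\{v\}$, and $c_j(v)=\max c_{j+1}(v)$ for $j<i$. For $j<i$, we set
\[
A_j(v)=\min c_{j+1}(v)\ \subset\ c_j(v)\ \subset\ V_j .
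\]

\begin{lemma}\label{lem:link}
The lower link of $v\in V_i$ in $F$ is $A_0(v)*\dots*A_{i-1}(v)$.
\end{lemma}

\begin{proof}
We show by descending induction on $j\le i$ that the lower link of $v$ in $F_j$ is $A_j(v)*\dots*A_{i-1}(v)$. For $j=i$, both are reduced to the empty face.

Let $j<i$, and let $\rho=\tau\cup\{v\}$, where $\tau$ belongs to the lower link of $v$ in $F_{j+1}$. By induction, a vertex of $\tau$ of color $k$ is a vertex of $c_k(v)$, and this simplex is geometrically contained in $c_{j+1}(v)$. Hence $\rho$ lies in the simplex $c_{j+1}(v)$, and it meets its relative interior at $v$. It follows that for $u\in V_j$, the simplex $\rho$ lies in $L(u)$ if and only if $c_{j+1}(v)\in L(u)$, that is, if and only if $u\in A_j(v)$. We conclude using \eqref{eq:Fi}.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:sparse}]
Fix $v\in V_i$, and omit it from the notation. Each $A_j$ is a vertex of $T_{j+1}$, so $|A_j|\ge2$. The chain $c_{j+1}$ increases strictly from $A_j$ to $c_j$, which gives $|c_j|-|A_j|\ge|c_{j+1}|-1$. Consequently
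\[
\sum_{j<i}\bigl(|A_j|-1\bigr)\le\sum_{j<i}\bigl(|c_j|-|c_{j+1}|\bigr)=|c_0|-1\le d .
\]
This proves \eqref{eq:budget}. The number of $k$-dimensional faces whose last vertex is $v$ is the coefficient of $z^k$ in $\prod_{j<i}(1+|A_j|z)$. For $m\ge2$, the polynomial $1+mz$ is bounded coefficientwise by $(1+2z)^{m-1}$. The product is thus bounded coefficientwise by $(1+2z)^d$, as required.

For the converse, consider a non-empty complex $L$, colored with $\ell$ colors, whose maximal faces all have $\ell$ vertices, and in which every face with $\ell-1$ vertices lies in at least two maximal faces. We claim that for every set $I$ of these colors, $L$ has at least $2^{|I|}$ faces with color set $I$. Indeed, given $j\in I$, there are at least two vertices of color $j$, and their links satisfy the same hypotheses with $\ell-1$ colors. The claim follows by induction on $|I|$. In a colored triangulation of a closed $d$-manifold, it applies with $\ell=d$ to the link of every vertex, and in particular to that of the final one.
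\end{proof}

\subsection{Unions of lower links}
The following property will be needed in Section~\ref{sec:regular}. It says that the dependencies between the vertices of $F$ can be traced back, color by color, through sets of size $O(d)$. For a non-empty face $c$ of $T_i$, we set
\[
U(c)=\bigcup_{v\in c}N(v).
\]
This set is empty when $i=0$.

\begin{lemma}\label{lem:separator}
Let $i\ge1$, let $c$ be a non-empty face of $T_i$, and let $c^+=\max c$. Then
\[
|U(c)|\le2d\qquad\text{and}\qquad U(c)\subset c^+\cup U(c^+).
\]
\end{lemma}

\begin{proof}
When a chain is enlarged, its largest member can only grow and its smallest member can only shrink. Therefore, for any two vertices $w,w'$ of color at least $i-1$,
\begin{equation}\label{eq:monotone}
c_{i-1}(w)\subset c_{i-1}(w')\quad\Longrightarrow\quad A_j(w)\supset A_j(w')\ \text{ for all }j<i-1 .
\end{equation}

Write $c=\{y_1\subset\dots\subset y_k\}$, so that $c^+=y_k$. For each $t$ we have $c_{i-1}(y_t)=A_{i-1}(y_t)=y_t$. By \eqref{eq:monotone} and Lemma~\ref{lem:link}, this gives $U(c)=N(y_1)\cup y_k$. Now $|N(y_1)|\le d+i$ by \eqref{eq:budget}, and $|y_k|\le d-i+2$ since $y_k$ is a face of $T_{i-1}$. These two sets share the elements of $y_1$, of which there are at least two. Hence $|U(c)|\le2d$.

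The vertices of color $i-1$ in $U(c)$ form the set $c^+$. Let $w\in y_1$. Since $c_{i-1}(w)=\{w\}\subset y_1$, it follows from \eqref{eq:monotone} that all the other vertices of $U(c)$ belong to $N(w)$, which is a subset of $U(c^+)$.
\end{proof}

\section{Greedy embeddings}\label{sec:greedy}

From now on, $F$ is the subdivision of $X$ constructed above, with its vertices ordered by increasing color.

\subsection{Random complexes}

\begin{proof}[Proof of Thm.~\ref{thm:random}(i)]
Let $\gamma=\sum_k2^k\binom dka_k<1$. We reserve a set of $\lfloor n/v(F)\rfloor$ vertices of $Y(n,a)$ for each vertex of $F$, these sets being disjoint, and we embed the vertices of $F$ in order. By Thm.~\ref{thm:sparse}, a candidate for the image of $v$ is suitable when certain sets containing it are marked, at most $2^k\binom dk$ of them having size $k+1$. None of these sets has been examined before, and different candidates involve different sets. The candidates are thus suitable independently, each with probability at least $n^{-\gamma}$. The probability that the process fails is at most $v(F)\exp\bigl(-n^{-\gamma}\lfloor n/v(F)\rfloor\bigr)$, which tends to $0$.
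\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:clique}]
The first statement is Thm.~\ref{thm:random}(i) with $a=(\beta,0,\dots,0)$. The second one follows from the count of strongly connected subcomplexes used in \cite{Kahle}, which we recall. Let $e(t)=\binom{d+1}2+d(t-d-1)$. Since $\beta>1/d$, we can fix $t>d$ such that $t<\beta e(t)$. By the first moment method, a.a.s.\ no $t$ vertices of $G(n,n^{-\beta})$ span $e(t)$ edges or more.

Choose a connected closed triangulable $d$-manifold which has no triangulation with fewer than $t$ vertices. It exists because there are infinitely many homeomorphism types. The facets of any of its triangulations can be ordered so that each one after the first shares $d$ vertices with an earlier one. Each new vertex then brings at least $d$ edges, so the first $t$ vertices span at least $e(t)$ edges.
\end{proof}

\subsection{Adding a base facet}
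To embed a vertex of small color, we must make sure that its faces can later be completed. We do this by keeping one facet in reserve.

\begin{definition}\label{def:plus}
Let $b_0,\dots,b_d$ be new vertices, where $b_i$ has color $i$, and let $B_i=\{b_i,\dots,b_d\}$, with $B_{d+1}=\emptyset$. The colored complex $F^+$ consists of the sets $\sigma\cup B$, where $\sigma\in F$ and $B\subset B_0$, such that every color of $B$ is larger than every color of $\sigma$.
\end{definition}

For $v\in V_i$, we set
\[
P(v)=N(v)\cup B_{i+1}.
\]
By Lemma~\ref{lem:link}, we have
\begin{equation}\label{eq:twin}
F^+\bigl[P(v)\cup\{v\}\bigr]=A_0(v)*\dots*A_{i-1}(v)*\{v\}*\{b_{i+1}\}*\dots*\{b_d\},
\end{equation}
and $F^+[P(v)\cup\{b_i\}]$ is obtained from this complex by replacing $v$ with $b_i$. If $F^+$ is built by starting from $B_0$ and adding the vertices of $F$ in order, then the faces created by $v$ are exactly the faces of \eqref{eq:twin} which contain $v$. By \eqref{eq:budget}, the number of facets of \eqref{eq:twin} is
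\begin{equation}\label{eq:product}
\prod_{j<i}|A_j(v)|\le\prod_{j<i}2^{|A_j(v)|-1}\le2^d .
\end{equation}

\subsection{Algebraic complexes}
We use Warning's second theorem \cite{Warning}: if a system of polynomial equations in $m$ variables over $\bF_q$ has a solution, and the sum $D$ of the degrees is smaller than $m$, then it has at least $q^{m-D}$ solutions.

\begin{proof}[Proof of Thm.~\ref{thm:algebraic}]
Assume that $q\ge v(F)$. We construct a homomorphism $\varphi:F^+\to H$ which is injective on $F$, starting by sending $B_0$ to any facet. Suppose that $\varphi$ has been defined on the vertices preceding $v\in V_i$. The admissible values of $\varphi(v)\in\bF_q^m$ are those for which all the facets of \eqref{eq:twin} are sent to facets of $H$. By \eqref{eq:product}, they are the solutions of at most $2^dr$ equations of degree at most $\Delta$. The value $\varphi(b_i)$ is a solution. Since $2^dr\Delta<m$, there are at least $q$ solutions, and one of them differs from the images of all the earlier vertices of $F$.
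\end{proof}

\section{Embedding in regular complexes}\label{sec:regular}

In this section, $H$ is an $(\alpha,\delta)$-regular complex, \eqref{eq:theta} holds, and we set $\eta=2\delta$. All the error probabilities below are at most $Cn^{-\varepsilon}$, where $C$ and $\varepsilon>0$ only depend on $d$, $X$, $\delta$ and $\theta$. In particular, the statements made a.a.s.\ are uniform in $H$.

\subsection{A random homomorphism}
We define a random homomorphism $\varphi:F^+\to H$ by conditionally independent resampling, a device which comes from the entropy approach to Sidorenko's conjecture (see \cite{Szegedy}). First, $\varphi(B_0)$ is a uniform facet of $H$. Suppose next that $\varphi$ is defined on $B_0\cup V_0\cup\dots\cup V_{i-1}$. For $v\in V_i$, let
\[
\kappa_v(x\mid y)=\bP\bigl(\varphi(b_i)=x\ \big|\ \varphi|_{P(v)}=y\bigr).
\]
Conditionally on everything sampled so far, we choose the values $\varphi(v)$, $v\in V_i$, independently, with respective laws $\kappa_v(\,\cdot\mid\varphi|_{P(v)})$. By construction,
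\begin{equation}\label{eq:samelaw}
\bigl(\varphi|_{P(v)},\varphi(v)\bigr)\quad\text{has the same law as}\quad\bigl(\varphi|_{P(v)},\varphi(b_i)\bigr).
\end{equation}
Together with the remarks following \eqref{eq:twin}, this shows inductively that $\varphi$ is a homomorphism. Our goal is to show that it is a.a.s.\ injective on $F$.

\subsection{The excess of a set of vertices}
If $Z$ is a random variable with finitely many values, we denote by $p(Z)$ the probability of the value taken by $Z$. This is again a random variable.

\begin{definition}
The \emph{excess} of a random homomorphism $\psi:K\to H$ is the random variable
\[
E(\psi)=v(K)-\alpha(K)+\log_np(\psi).
\]
For a set $S$ of vertices of $F^+$, we denote by $E(S)$ the excess of $\varphi|_S:F^+[S]\to H$.
\end{definition}

\begin{lemma}\label{lem:lower}
If $v(K)\le8d+2$, then every random homomorphism $\psi:K\to H$ satisfies $E(\psi)\ge-\eta$ with probability at least $1-n^{-\delta}$.
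\end{lemma}

\begin{proof}
Each value of $\psi$ for which $E(\psi)<-2\delta$ has probability less than $n^{-v(K)+\alpha(K)-2\delta}$. By (R2), there are at most $n^{v(K)-\alpha(K)+\delta}$ values.
\end{proof}

The next lemma allows us to forget vertices. It is the reason why the weight of the forgotten faces does not accumulate from one color to the next.

\begin{lemma}\label{lem:forget}
Let $S'\subset S$, with $|S|\le4d+1$. If a.a.s.\ $E(S)\le e$, then a.a.s.\ $E(S')\le2e+\eta$.
\end{lemma}

\begin{proof}
Let $K$ be obtained by gluing two copies of $F^+[S]$ along $F^+[S']$. Since the latter is an induced subcomplex, $K$ is a colored complex, and
\[
v(K)=2|S|-|S'|\le8d+2,\qquad\alpha(K)=2\alpha(F^+[S])-\alpha(F^+[S']).
\]
Sample $\psi'$ with the law of $\varphi|_{S'}$, and extend it in two conditionally independent ways to maps $\psi_1,\psi_2$ having the law of $\varphi|_S$. They form a homomorphism $\psi:K\to H$ such that $p(\psi)=p(\psi_1)p(\psi_2)/p(\psi')$. Hence
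\[
E(\psi')=E(\psi_1)+E(\psi_2)-E(\psi).
\]
A.a.s.\ the first two terms are at most $e$, and $E(\psi)\ge-\eta$ by Lemma~\ref{lem:lower}.
\end{proof}

For a vertex $v$ of $F$, we define its \emph{increment}
\[
J(v)=E\bigl(P(v)\cup\{v\}\bigr)-E\bigl(P(v)\bigr).
\]
Let $w(v)$ be the total weight of the faces of \eqref{eq:twin} which contain $v$. Then
\begin{equation}\label{eq:increment}
J(v)=1-w(v)+\log_n\kappa_v\bigl(\varphi(v)\mid\varphi|_{P(v)}\bigr).
\end{equation}
Moreover, by \eqref{eq:product}, at most $2^d$ of these faces have any given color set, so that
\begin{equation}\label{eq:weight}
w(v)\le2^d|\alpha| .
\end{equation}

\begin{lemma}\label{lem:add}
Let $c$ be a non-empty face of $T_i$, and let $S=U(c)\cup B_{i+1}$. Then
\[
E(S\cup c)=E(S)+\sum_{v\in c}J(v).
\]
\end{lemma}

\begin{proof}
The set $S$ contains $P(v)$ for each $v\in c$, and it is sampled before $V_i$. Therefore
\[
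p(\varphi|_{S\cup c})=p(\varphi|_S)\prod_{v\in c}\kappa_v\bigl(\varphi(v)\mid\varphi|_{P(v)}\bigr).
\]
The vertices of $c$ all have color $i$, so no face of $F^+$ contains two of them. The faces of $F^+[S\cup c]$ which contain $v\in c$ are those of \eqref{eq:twin} which contain $v$. Thus $\alpha(F^+[S\cup c])=\alpha(F^+[S])+\sum_{v\in c}w(v)$, and the result follows from \eqref{eq:increment}.
\end{proof}

\subsection{Propagation of the excess}
We define numbers $e_0\le\dots\le e_d$ by
\[
e_0=\eta,\qquad e_{i+1}+\eta=2(d+3-i)(e_i+\eta).
\]
For all $i\le d$, they satisfy
\begin{equation}\label{eq:ei}
e_i+\eta\le2\eta\cdot2^d\,\frac{(d+3)!}{3!}\le2^d(d+3)!\,\delta .
\end{equation}

\begin{prop}\label{prop:excess}
For each $i\in\llbracket0,d\rrbracket$, the following inequalities hold a.a.s.:
\begin{itemize}
\item[$(\mathrm a_i)$] $E(U(c)\cup B_i)\le e_i$ for every non-empty face $c$ of $T_i$,
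\item[$(\mathrm b_i)$] $J(v)\le e_i+\eta$ for every $v\in V_i$.
\end{itemize}
\end{prop}

\begin{proof}
Since $\varphi(B_0)$ is a uniform facet, (R1) gives $E(B_0)\le\delta$. This proves $(\mathrm a_0)$.

We now show that $(\mathrm a_i)$ implies $(\mathrm b_i)$. For $c=\{v\}$, the set $U(c)\cup B_i$ is $P(v)\cup\{b_i\}$. By \eqref{eq:twin} and \eqref{eq:samelaw}, its excess has the same law as $E(P(v)\cup\{v\})$, which is thus a.a.s.\ at most $e_i$. As $|P(v)|\le3d$, Lemma~\ref{lem:lower} gives $E(P(v))\ge-\eta$ a.a.s., and $(\mathrm b_i)$ follows.

It remains to deduce $(\mathrm a_{i+1})$, for $i<d$. Let $c'$ be a non-empty face of $T_{i+1}$, let $c=\max c'$, and let $S=U(c)\cup B_{i+1}$. By Lemma~\ref{lem:separator} we have $|U(c)\cup B_i|\le3d+1$. Hence $(\mathrm a_i)$ and Lemma~\ref{lem:forget} give $E(S)\le2e_i+\eta$ a.a.s. Since $|c|\le d+1-i$, Lemma~\ref{lem:add} and $(\mathrm b_i)$ then give, a.a.s.,
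\[
E(S\cup c)\le2e_i+\eta+(d+1-i)(e_i+\eta)=(d+3-i)(e_i+\eta)-\eta .
\]
Using Lemma~\ref{lem:separator} again, we see that $S\cup c$ has at most $2d+d+(d+1)=4d+1$ elements, and that it contains $U(c')\cup B_{i+1}$. A second application of Lemma~\ref{lem:forget} yields, a.a.s.,
\[
E\bigl(U(c')\cup B_{i+1}\bigr)\le2(d+3-i)(e_i+\eta)-\eta=e_{i+1}.
\]
The number of faces to consider does not depend on $n$, so all these inequalities hold simultaneously a.a.s.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:regular}]
Combining \eqref{eq:increment}, \eqref{eq:weight}, \eqref{eq:ei} and Prop.~\ref{prop:excess}, we find that a.a.s., every vertex $v$ of $F$ satisfies
\begin{equation}\label{eq:light}
\kappa_v\bigl(\varphi(v)\mid\varphi|_{P(v)}\bigr)\le n^{\theta-1}.
\end{equation}
Let $u\ne v$ be two vertices of $F$ of the same color. Conditionally on $\varphi|_{P(v)}$ and $\varphi(u)$, the law of $\varphi(v)$ is still $\kappa_v(\,\cdot\mid\varphi|_{P(v)})$. The probability that $\varphi(v)=\varphi(u)$ and that \eqref{eq:light} holds for $v$ is therefore at most $n^{\theta-1}$. Since $\theta<1$, a union bound over the pairs $u,v$ shows that $\varphi$ is a.a.s.\ injective on $F$. For $n$ large, $H$ thus contains a subcomplex isomorphic to $F$.
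\end{proof}

\subsection{Dense subcomplexes of random complexes}

\begin{proof}[Proof of Thm.~\ref{thm:random}(ii)]
Let $\alpha_I=a_{|I|-1}$, so that $|\alpha|=s$. To a subcomplex $G$ of $Y=Y(n,a)$, we associate the colored complex $\widehat G$ with vertex set $\llbracket1,n\rrbracket\times\llbracket0,d\rrbracket$, the color being the second coordinate. Its faces of size at least two are the sets of vertices with distinct colors which project bijectively onto a face of $G$. If $G$ has at least $n^{d+1-s-\delta}$ facets, then $\widehat G$ satisfies (R1).

Let us check that a.a.s.\ $\widehat Y$ satisfies (R2), which is then true of every $\widehat G$. Let $K$ be a colored complex with at most $8d+2$ vertices. By the inequality of arithmetic and geometric means, a vertex of $K$ lies in at most $(9d/k)^k\le9^d$ faces having a given color set of size $k+1$, where $1\le k\le d$. The faces containing a given vertex thus have total weight at most $9^ds\le1$.

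A homomorphism $K\to\widehat Y$ is determined by its projection to $\llbracket1,n\rrbracket$. Fix the partition of the vertices of $K$ into the fibers of this projection, and let $R$ be a set of representatives of its classes. Then $K[R]$ is embedded in $Y$, so the expected number of homomorphisms inducing this partition is at most
\[
n^{|R|-\alpha(K[R])}\le n^{|R|-\alpha(K)+(v(K)-|R|)}=n^{v(K)-\alpha(K)} .
\]
There are finitely many choices for $K$ and for the partition. Markov's inequality shows that (R2) holds a.a.s.

Finally, we have $\theta\le(2/9)^d+1/2<1$, so the proof of Thm.~\ref{thm:regular} applies to $\widehat G$. Its last step also applies to two vertices $u\ne v$ of $F$ such that the color of $u$ is at most that of $v$: the probability that \eqref{eq:light} holds for $v$ and that $\varphi(v)$ has the same first coordinate as $\varphi(u)$ is at most $n^{\theta-1}$. Hence for $n$ large, the projection of $\varphi$ is injective on $F$ with positive probability, and it embeds $F$ in $G$.
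\end{proof}

\section*{Concluding remarks}

By Thm.~\ref{thm:sparse}, the numbers of faces that a new vertex has to create do not distinguish the sphere from any other closed manifold. This removes one possible reason for $\lambda_d$ to be superexponentially small. In particular, $\lambda_d\ge2^{-O(d)}$ would follow from a statement which no longer involves topology, namely that $n^{d+1-2^{-O(d)}}$ facets force, for large $n$, a copy of any given colored complex whose graph is $2d$-degenerate. We have not been able to prove this.

The only superexponential loss in our argument occurs in Lemma~\ref{lem:add}, where up to $d+1-i$ increments are added at color $i$. Many of the vertices responsible for these increments are forgotten at the next step. Condition (R2) guarantees that their weight disappears with them, but in an arbitrary host they may leave correlations between the remaining vertices. Controlling these correlations is what remains to be done in order to extend Thm.~\ref{thm:regular}, with a singly exponential condition, to all complexes.

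\begin{thebibliography}{99}

\bibitem{CFZ} D. Conlon, J. Fox and Y. Zhao, \emph{A relative Szemer\'edi theorem}, Geom. Funct. Anal. \textbf{25} (2015), 733--762.

\bibitem{CPZ} D. Conlon, C. Pohoata and D. Zakharov, \emph{Random multilinear maps and the Erd\H os box problem}, Discrete Analysis (2021).

\bibitem{CF} A. Costa and M. Farber, \emph{Large random simplicial complexes, I}, J. Topol. Anal. \textbf{8} (2016), 399--429.

\bibitem{FS} B. Feng and C. Shangguan, \emph{Cores and topological Tur\'an numbers of 2-complexes}, arXiv:2612.32140.

\bibitem{FSSTZ} J. Fox, M. Sankar, M. Simkin, J. Tidor and Y. Zhou, \emph{Ramsey and Tur\'an numbers of sparse hypergraphs}, preprint.

\bibitem{Kahle} M. Kahle, \emph{Topology of random clique complexes}, Discrete Math. \textbf{309} (2009), 1658--1671.

\bibitem{KLNS} P. Keevash, J. Long, B. Narayanan and A. Scott, \emph{A universal exponent for homeomorphs}, Israel J. Math. \textbf{243} (2021), 141--154.

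\bibitem{LNY} J. Long, B. Narayanan and C. Yap, \emph{Simplicial homeomorphs and trace-bounded hypergraphs}, Discrete Analysis (2022).

\bibitem{NP} A. Newman and M. Pavelka, \emph{A conditional lower bound for the Tur\'an number of spheres}, preprint (2024).

\bibitem{RS} C. P. Rourke and B. J. Sanderson, \emph{Introduction to piecewise-linear topology}, Springer, 1972.

\bibitem{Sankar} M. Sankar, \emph{An improved Tur\'an exponent for 2-complexes}, preprint (2024).

\bibitem{Szegedy} B. Szegedy, \emph{An information theoretic approach to Sidorenko's conjecture}, arXiv:1406.6738.

\bibitem{Warning} E. Warning, \emph{Bemerkung zur vorstehenden Arbeit von Herrn Chevalley}, Abh. Math. Sem. Univ. Hamburg \textbf{11} (1935), 76--83.

\end{thebibliography}

\end{document}
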